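\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\Lfun}{\mathcal{L}}
\newcommand{\zint}{\mathcal{Z}}
\newcommand{\st}{\mathfrak{st}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\nn}{\mathsf{n}}
\newcommand{\bb}{\mathsf{b}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\bs}{\backslash}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Real}{Re}

\title[The standard $\Lfun$-function of $G_2$]{A short proof that the Gurevich--Segal integral represents the standard $\Lfun$-function of $G_2$}
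\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gurevich and Segal showed that a Rankin--Selberg integral on $G_2$, which unfolds to a non-unique model, represents the standard $\Lfun$-function of degree $7$. We give a short proof, in which the unramified integral telescopes once the Hecke polynomial is factored in the Iwahori--Hecke algebra.
\end{abstract}

\maketitle

\begin{center}
Mathematics Subject Classification: 11F70 (11F66, 22E50)
\end{center}

\tableofcontents

\section{Introduction}

A Rankin--Selberg integral can be Eulerian even when the model to which it unfolds is not unique. As Piatetski-Shapiro and Rallis discovered \cite{PSR}, it suffices that the unramified local integral give the same $\Lfun$-factor for every functional of the relevant type. This is usually checked by computing a Fourier transform of the generating function of the $\Lfun$-factor.

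Gurevich and Segal \cite{GS} applied the method to the standard $\Lfun$-function of $G_2$, using an integral proposed and unfolded by D.~Jiang. They replaced the generating function by an approximation. Their proof then rests on three computations:
\begin{itemize}
\item the Satake transform of the approximation, by Macdonald's formula;
\item the Fourier transform of the approximation;
\item the convolution of the kernel of the integral with a Hecke operator, coset by coset.
\end{itemize}
Segal \cite{Se} extended the result to all \'etale cubic algebras. Pollack \cite{Po} shortened the computations by means of cubic rings, and \c{C}i\c{c}ek, Davidoff, Dijols, Hammonds, Pollack and Roy \cite{CD} carried them out at $2$ and $3$. The last two accounts are the simplest we know of, and both keep the original outline.

In this paper we prove the main theorem of \cite{GS} without any of these three computations. The local integral is a sum over lattices in a plane. In the Iwahori--Hecke algebra the inverse of the $\Lfun$-factor is a product of seven commuting linear factors, one of them a scalar. We apply three of them to the spherical vector and let the remaining three act on the sum. A symmetry under one simple reflection makes the sum telescope to a single term. That term is found from one relation, which expresses the fact that $xy(x+y)$ has three simple zeros on the projective line. The argument is the same at all finite places.

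Several ingredients have a history. Splitting a Hecke polynomial over a larger Hecke algebra goes back to Andrianov \cite{An}; see \cite{He} for a generalization. The vanishing used in Lemma~\ref{lem:key} is the mechanism behind the Hecke-algebra proofs of the Casselman--Shalika formula \cite{HKP,BBF,Lu}. The use of a highest root vector to describe the section, and the resulting Dirichlet series \eqref{eq:series}, are taken from \cite{Po}. Lemma~\ref{lem:lattices} is a form of the classical description of non-maximal cubic rings (compare \cite{GGS}). The unfolding is Jiang's, and the global and ramified arguments follow the plan of \cite{PSR} and \cite{GS}; we include full proofs. The new part is \S\S\ref{ss:hecke}--\ref{ss:last}.

\section{Preliminaries}

Let $F$ be a number field with adele ring $\A$, and let $\psi$ be a non-trivial character of $F\bs\A$. For an algebraic group $N$ put $[N]=N(F)\bs N(\A)$, and for a finite set of places $S$ put $N_S=\prod_{\nu\in S}N(F_\nu)$. The norm $\|\cdot\|$ of a vector, matrix or polynomial over $F_\nu$ is the largest normalized absolute value of its coordinates. At finite places, Haar measures give volume $1$ to the integral points.

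\subsection{The group $G_2$}
Let $G$ be the split group of type $G_2$, with torus $T$, Borel subgroup $B$, short simple root $\alpha$ and long simple root $\beta$. Let $P=MU$ be the Heisenberg parabolic subgroup. We identify $M$ with $GL_2$ so that $x_\alpha$ is upper triangular and the roots $i\alpha+\beta$ ($0\le i\le3$) and $3\alpha+2\beta$ of $U$ take the values $t_1^{i-1}t_2^{2-i}$ and $t_1t_2$ on $\diag(t_1,t_2)$. Then $\delta_P=|\det|^3$. The coroots of the positive long roots are $a=\beta^\vee$, $b$ and $c=a+b$, where
\[
a(t)=\diag(1,t),\qquad b(t)=\diag(t,1),\qquad c(t)=\diag(t,t).
\]

\subsection{The partial $\Lfun$-function}
The seven-dimensional representation $\st$ of the dual group has weights $0,\pm a,\pm b,\pm c$. Let $\pi=\otimes\pi_\nu$ be an irreducible cuspidal representation of $G(\A)$, realized on smooth cusp forms. These forms and their derivatives decrease rapidly, and in particular are bounded. If $\pi$ is unramified outside $S$, with Satake parameters $t_{\pi_\nu}$, then for $\Real s\gg0$
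\[
\Lfun^S(s,\pi,\st)=\prod_{\nu\notin S}\Lfun(s,\pi_\nu,\st),\qquad
\Lfun(s,\pi_\nu,\st)=\det\bigl(1-q_\nu^{-s}\st(t_{\pi_\nu})\bigr)^{-1}.
\]

\subsection{The group $Spin_8$}
Let $H$ be the split simply connected group of type $D_4$, pinned over $\Z$, with simple roots $\alpha_1,\dots,\alpha_4$ and $\alpha_2$ the central one. The group $S_3$ of pinned automorphisms has $G$ as its group of fixed points. The Heisenberg parabolic subgroup $P_H=M_HU_H$ is the stabilizer of the line through a highest root vector $\nn$. It acts on this line by a character $\det$ extending that of $M$, and $\delta_{P_H}=|\det|^5$. We have
\[
\Lie U_H=(F^2\otimes F^2\otimes F^2)\oplus F\nn,\qquad
[w_1\otimes w_2\otimes w_3,\,v_1\otimes v_2\otimes v_3]=\prod_i\det(w_i,v_i)\,\nn .
\]
The three factors correspond to $\alpha_1,\alpha_3,\alpha_4$ and are permuted by $S_3$. Up to sign, the standard basis tensors belong to a Chevalley basis. An element $m\in M$ acts on tensors by $\det(m)^{-1}m\otimes m\otimes m$, and $\Lie U$ is spanned by $\nn$ and the symmetric tensors. We take $x_{i\alpha+\beta}(r)=\exp(r\nn_i)$, where $\nn_i$ is the sum of the basis tensors with $i$ factors equal to $e_1$.

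\subsection{Fourier coefficients}
Put $\mu=w_2w_3x_{-\alpha_1}(1)\in H(\Z)$. Then
\[
\Ad(\mu)^{-1}\nn=\pm\xi,\qquad \xi=(e_1-e_2)\otimes e_2\otimes e_1 .
\]
Define a homomorphism $\kappa:U\to\G_a$ by $\Ad(u)\xi=\xi+\kappa(u)\nn$, and put $U^\mu=\ker\kappa$. For a column vector $w=(x,y)$ we have
\[
\kappa(\exp(w\otimes w\otimes w))=p(w),\qquad p(x,y)=xy(x+y).
\]
Thus $\Psi=\psi\circ\kappa$ is the \emph{split character} of \cite{GS}. For $m\in M$ write
\[
p_m(w)=\det(m)^{-1}p(mw)=\sum_{i=0}^3p_i(m)x^iy^{3-i}.
\]
Then
\begin{equation}\label{eq:char}
\kappa\bigl(m\,x_{i\alpha+\beta}(r)\,m^{-1}\bigr)=p_i(m)\,r,\qquad p_{c(t)m}=t\,p_m .
\end{equation}
For a character $\chi$ of a unipotent quotient $[N]$, let $\varphi^\chi(g)=\int_{[N]}\varphi(ng)\overline{\chi(n)}\,dn$. We say that $\pi$ \emph{supports the split Fourier coefficient} if $\varphi^\Psi\not\equiv0$ for some $\varphi\in\pi$.

\begin{Lem}\label{lem:norm}
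For $m\in M(F_\nu)$ and $u\in U(F_\nu)$,
\[
\|\Ad(\mu um)^{-1}\nn\|\asymp|\det m|^{-1}\max\bigl(\|p_m\|,|\kappa(u)|\bigr),\qquad \|m\|\ll\|p_m\|.
\]
At finite places the implied constants are $1$.
\end{Lem}

\begin{proof}
Write $\xi=v_1\otimes v_2\otimes v_3$ and $\ell_i(w)=\det(mw,v_i)=\det(m)\det(w,m^{-1}v_i)$. By Gauss's lemma
\[
\|p_m\|\asymp|\det m|^{-1}\|\ell_1\|\|\ell_2\|\|\ell_3\|=|\det m|\cdot\|\Ad(m)^{-1}\xi\|.
\]
Since $\Ad(um)^{-1}\xi=\Ad(m)^{-1}\xi-\kappa(u)\det(m)^{-1}\nn$, the first claim follows. Any two of the $\ell_i$ have determinant $\pm\det m$, so the norm of the third is $\ll\|p_m\|$. Finally, $\ell_2$ and $\ell_3$ are the rows of $m$ up to sign.
\end{proof}

\subsection{The Eisenstein series}\label{ss:eis}
Let $I_H(s)$ be the smooth representation of $H(\A)$ induced, without normalization, from $\delta_{P_H}^s$. A \emph{section} is a family $f_s\in I_H(s)$ of fixed finite level whose restriction to the maximal compact subgroup $K_H$ is an entire function of $s$ with values in $C^\infty(K_H)$. It is \emph{standard} if this restriction is constant in $s$. At a finite place the normalized spherical section is
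\begin{equation}\label{eq:spherical}
f^0_s(h)=\|\Ad(h)^{-1}\nn\|^{-5s}.
\end{equation}

The series $E(h,f_s)=\sum_{\gamma\in P_H(F)\bs H(F)}f_s(\gamma h)$ converges absolutely for $\Real s>1$. We use its meromorphic continuation in the form proved by Lapid \cite{La} for smooth sections. Given $s_0$ and a finite level, there is an $n$ such that $f\mapsto(s-s_0)^nE(\cdot,f_s)$ is, near $s_0$, a holomorphic family of continuous linear maps from the standard sections of that level to the functions of uniform moderate growth. With $\zeta=\prod_\nu\zeta_\nu$ the completed zeta function of $F$, put
\[
E^*(h,f_s)=j(s)E(h,f_s),\qquad j(s)=\zeta(5s)\zeta(5s-1)^2\zeta(10s-4).
\]
We write $j_\nu$ for the local factors of $j$, and $j_S=\prod_{\nu\in S}j_\nu$.

\section{The Zeta Integral}

For $\varphi\in\pi$ and a section $f$, the integral
\[
\zint(s,\varphi,f)=\int_{[G]}\varphi(g)E^*(g,f_s)\,dg
\]
is meromorphic in $s$. Let $S$ be a finite set of places, containing the Archimedean ones, outside which $\pi$ is unramified. The data are \emph{spherical outside $S$} if $\varphi=\varphi_S\otimes\bigotimes_{\nu\notin S}v^0_\nu$ and $f=f_S\otimes\bigotimes_{\nu\notin S}f^0_\nu$, where $v_\nu^0$ is a fixed spherical vector.

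To allow $\psi$ to ramify outside $S$, choose an idele $\dd$ such that $r\mapsto\psi_\nu(\dd_\nu r)$ has conductor $\mO_\nu$ for $\nu\notin S$. We take $\dd_\nu=1$ if $\nu\in S$ or if $\psi_\nu$ has conductor $\mO_\nu$. Put $W_\varphi(g)=\varphi^\Psi(c(\dd)g)$ and, for $\Real s\gg0$,
\[
J_S(s,\varphi,f)=\int_{U^\mu_S\bs G_S}W_\varphi(g)f_s(\mu g)\,dg,\qquad
d_S(s,\varphi_S,f_S)=|\dd|^{5s-5}j_S(s)J_S(s,\varphi,f).
\]
Call $S$ \emph{large} if $W_\varphi(1)\ne0$ for some $\varphi\in\pi$ that is spherical outside $S$. If $\pi$ supports the split Fourier coefficient, then $\varphi^\Psi(1)\neq0$ for some $\varphi\in\pi$. Hence every $S$ containing the places where this $\varphi$ or $\psi$ ramifies is large.

\begin{Thm}[Gurevich--Segal]\label{thm:main}
Let $\pi$ be an irreducible cuspidal representation of $G(\A)$ that supports the split Fourier coefficient. For all data spherical outside $S$,
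\begin{equation}\label{eq:main}
\zint(s,\varphi,f)=\Lfun^S(5s-2,\pi,\st)\,d_S(s,\varphi_S,f_S).
\end{equation}
If $S$ is large, then for every $s_0\in\C$ there are factorizable $K$-finite data $\varphi_S,f_S$ for which $d_S$ is holomorphic near $s_0$ and non-zero at $s_0$. For every $S$, the function $\Lfun^S(s,\pi,\st)$ continues meromorphically to $\C$.
\end{Thm}

\begin{Remark}
This is Theorem 3.1 of \cite{GS} (we follow the numbering of the first arXiv version), without the requirement that $S$ contain the places above $2$ and $3$. We have made two points explicit. The argument of the $\Lfun$-function is $5s-2$, as in the proof given there. Also, the non-vanishing assertion needs $S$ to be large: otherwise $W_\varphi$ vanishes on $G_S$, and $d_S\equiv0$ for all data. The proof in \cite[\S7]{GS} uses this condition through its choice of $\varphi$. We do not claim that every $S$ is large.
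\end{Remark}

The theorem is derived in \S\ref{s:derive} from the next three statements, which are proved in \S\ref{s:unfold}, \S\ref{s:unram} and \S\ref{s:ram} respectively.

\begin{Thm}[Unfolding]\label{thm:unfold}
For $\Real s\gg0$,
\[
\zint(s,\varphi,f)=|\dd|^{5s-5}j(s)\int_{U^\mu(\A)\bs G(\A)}W_\varphi(g)f_s(\mu g)\,dg,
\]
and the integral converges absolutely.
\end{Thm}

\begin{Thm}[Unramified Computation]\label{thm:unram}
Let $\nu$ be a finite place, and let $\Psi_\nu$ be defined by an additive character of conductor $\mO_\nu$. Let $\pi_\nu$ be an irreducible representation with spherical vector $v^0$. For every $l\in\Hom_{U(F_\nu)}(\pi_\nu,\C_{\Psi_\nu})$,
\[
j_\nu(s)\int_{U^\mu(F_\nu)\bs G(F_\nu)}l(\pi_\nu(g)v^0)f^0_s(\mu g)\,dg=\Lfun(5s-2,\pi_\nu,\st)\,l(v^0).
\]
Here we integrate over $U^\mu\bs U$ first and read both sides as power series in $q_\nu^{-5s}$. If $l(\pi_\nu(g)v^0)$ is bounded, then the integral converges absolutely, and the identity holds numerically, for $\Real(5s)>9$.
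\end{Thm}

\begin{Thm}[Ramified Computation]\label{thm:ram}
Let $S$ be large and $s_0\in\C$. There are finitely many data $(\varphi_i,f_i)$, spherical outside $S$, such that $\sum_iJ_S(s,\varphi_i,f_i)$ extends to an entire function that does not vanish at $s_0$.
\end{Thm}

\section{Unfolding}\label{s:unfold}

Let $M_\beta V$ be the standard maximal parabolic subgroup of $G$ other than $P$. In this section $SL_2$ denotes the derived group of $M_\beta$. The group $R=[V,V]$ has roots $2\alpha+\beta$, $3\alpha+\beta$ and $3\alpha+2\beta$, and $V/R$ is the standard representation of $SL_2$. We quote the orbit decomposition.

\begin{Lem}[{\cite[Lemma 2.1]{Ji}}]
The group $G(F)$ has five orbits on $P_H(F)\bs H(F)$. They are represented by $1$, with stabilizer $P$; by $w_2w_1$, $w_2w_3$ and $w_2w_4$, each with stabilizer $M_\beta R$; and by $\mu$, with stabilizer $c(\G_m)U^\mu$. The last orbit is open.
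\end{Lem}

Since $\Ad(c(t))\xi=t\xi$, we have
\begin{equation}\label{eq:equiv}
f_s(\mu uc(t)g)=|t|^{5s}f_s(\mu g)\qquad(u\in U^\mu(\A)).
\end{equation}
Conjugation by $c(t)$ multiplies the measure on $U^\mu$ by $|t|^5$.

By a \emph{gauge} on $\A^d$ we mean a constant multiple of $\prod_\nu\Phi_\nu$, where $\Phi_\nu=(1+\|\cdot\|)^{-e}$ at infinite places, and $\Phi_\nu$ is the characteristic function of a ball at finite places, almost always the unit ball. Let $N$ be $U$ or $V$, and let $\chi$ be a character of $[N]$. Let $x$ run over the adelic points of the Levi subgroup and $g$ over a compact set. Then $|\varphi^\chi(xg)|$ is bounded by a gauge, with $e$ as large as we please, evaluated at the coordinates of the character $n\mapsto\chi(xnx^{-1})$. Indeed,
\[
\varphi^\chi(xng)=\chi(xnx^{-1})\varphi^\chi(xg),
\]
and the forms $\pi(g)\varphi$ have a common level and bounded derivatives. At finite places take $n$ in the level subgroup, and at infinite places differentiate in $n$.

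\begin{Lem}\label{lem:conv}
The integral $\int_{U^\mu(\A)\bs G(\A)}|\varphi^\Psi(g)f_s(\mu g)|\,dg$ converges for $\sigma=\Real(5s)>9$.
\end{Lem}

\begin{proof}
We have $|f_s(h)|\ll\prod_\nu\|\Ad(h)^{-1}\nn\|_\nu^{-\sigma}$. Also $\int_{F_\nu}\max(\|p_m\|,|r|)^{-\sigma}dr$ is a constant multiple of $\|p_m\|^{1-\sigma}$. At finite places the constant is $\zeta_\nu(\sigma-1)/\zeta_\nu(\sigma)$, so the product of the constants converges. By the Iwasawa decomposition and Lemma~\ref{lem:norm}, there are gauges $\Phi$ and $\Phi'$ such that the integral is
\[
\ll\int_{M(\A)}\Phi(p_m)\,|\det m|^{\sigma-3}\prod_\nu\|p_m\|_\nu^{1-\sigma}\,dm
\ll\int_{GL_2(\A)}\Phi'(m)\,|\det m|^{(\sigma-5)/2}\,dm .
\]
The second step uses $|\det m|_\nu\ll\|m\|_\nu^2\ll\|p_m\|_\nu^2$. The last integral is a Godement--Jacquet integral. It converges for $(\sigma-5)/2>2$ once $e$ is large.
\end{proof}

The same estimate applies over any finite set of places.

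\begin{proof}[Proof of Theorem~\ref{thm:unfold}]
For $\Real s\gg0$, the quotient $\zint/j$ is the sum of the absolutely convergent integrals $\int_{G^\gamma(F)\bs G(\A)}\varphi(g)f_s(\gamma g)\,dg$, where $\gamma$ runs over the five representatives and $G^\gamma$ is the stabilizer. For $\gamma=1$ the integral factors through the constant term along $U$, so it vanishes.

For the next three orbits, $f_s(\gamma g)$ is left invariant under $SL_2(\A)R(\A)$. Let $\chi$ be the character of $[V]$ that equals $\psi$ on $x_\alpha$ and is trivial on $V\cap U$. The group $SL_2(F)$ permutes the non-trivial characters of $[V/R]$ transitively, and $x_\beta(F)$ is the stabilizer of $\chi$. By cuspidality,
\[
\int_{[SL_2]}\int_{[R]}\varphi(rhg)\,dr\,dh=\int_{x_\beta(F)\bs SL_2(\A)}\varphi^\chi(hg)\,dh .
\]
The right side converges absolutely, since a gauge is integrable on $\A^2$. Its inner integral over $[x_\beta]$ contains the constant term along $U=x_\beta\cdot(V\cap U)$. So these orbits contribute nothing.

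For the open orbit, Fourier expansion on $[U/U^\mu]$ and cuspidality give
\[
\int_{[U^\mu]}\varphi(ug)\,du=\sum_{t\in F^\times}\varphi^\Psi(c(t)g).
\]
By Lemma~\ref{lem:conv} we may combine the sum with the integral. This gives $\int_{U^\mu(\A)\bs G(\A)}\varphi^\Psi(g)f_s(\mu g)\,dg$. Now replace $g$ by $c(\dd)g$ and use \eqref{eq:equiv}.
\end{proof}

\section{Derivation of the Main Theorem}\label{s:derive}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Real s\gg0$. The integral in Theorem~\ref{thm:unfold} is the limit of $J_\Omega(s,\varphi,f)$ over finite sets $\Omega\supset S$, with $W_\varphi$ kept fixed. Let $\nu\notin\Omega$ and $g\in G_\Omega$. As a function of the $\nu$-component of $\varphi$, the value $W_\varphi(g)$ is a functional $l$ as in Theorem~\ref{thm:unram}, and $l(\pi_\nu(g_\nu)v^0)=W_\varphi(gg_\nu)$ is bounded. Hence
\[
j_\nu(s)\,J_{\Omega\cup\{\nu\}}=\Lfun(5s-2,\pi_\nu,\st)\,J_\Omega .
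\]
Passing to the limit proves \eqref{eq:main} for $\Real s\gg0$.

Suppose $S$ is large. Summing \eqref{eq:main} over the data of Theorem~\ref{thm:ram} shows that $\Lfun^S$ is meromorphic. Changing $S$ alters only finitely many Euler factors, so the same holds for every $S$. Then \eqref{eq:main} continues $J_S$ and $d_S$ meromorphically for all data.

Again let $S$ be large. By \eqref{eq:main} and \S\ref{ss:eis}, at each finite level the order of the pole of $J_S$ at $s_0$ is bounded, and its Laurent coefficients are continuous bilinear forms in $\varphi_S$ and a standard $f_S$. Suppose that $J_S$ had a zero at $s_0$ for all factorizable $K$-finite data with $f_S$ standard. By density it would have a zero for all $\varphi_S$ and all standard $f_S$. By Taylor expansion of $f_s|_{K_H}$ it would then have a zero for all sections, contrary to Theorem~\ref{thm:ram}. So for some factorizable $K$-finite data, $J_S$ has order $-n\le0$ at $s_0$. Multiplying $f_S$ by the entire function $(s-s_0)^nj_S(s)^{-1}$ gives the required data.
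\end{proof}

\section{Unramified Computation}\label{s:unram}

We drop $\nu$ from the notation, identify groups with their points over the local field $F$, and write $gv$ for $\pi(g)v$. Let $\varpi$ be a uniformizer and $K=G(\mO)$. Put
\[
\bb=b(\varpi),\qquad \cc=c(\varpi),\qquad z=q^{2-5s}.
\]
By \eqref{eq:char},
\begin{equation}\label{eq:l}
l\bigl(m\,x_{i\alpha+\beta}(r)v\bigr)=\psi\bigl(p_i(m)r\bigr)\,l(mv).
\end{equation}
In particular, $l(mv)=0$ if $v$ is fixed by $x_{i\alpha+\beta}(\mO)$ and $p_i(m)\notin\mO$.

\subsection{A sum over lattices}
Call $m\in M$ \emph{integral} if $p_m$ has coefficients in $\mO$. This depends only on the lattice $L=m\mO^2$, as does the valuation $\deg L$ of $\det m$. We write $m_L$ for any $m$ with $m\mO^2=L$. The \emph{children} of $L$ are its $q+1$ sublattices of index $q$, namely the lattices $m_Lk\bb\,\mO^2$ with $k\in M(\mO)$. The \emph{parents} of $L$ are the lattices having $L$ as a child, or equivalently the children of $\varpi^{-1}L$.

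Multiplying $m$ on the right by $\diag(\varpi^i,\varpi^j)$ changes the coefficients of $p_m$ by
\begin{equation}\label{eq:scale}
(p_0,p_1,p_2,p_3)\mapsto(\varpi^{2j-i}p_0,\ \varpi^jp_1,\ \varpi^ip_2,\ \varpi^{2i-j}p_3).
\end{equation}
Modulo $\varpi$, the form $p$ has exactly three zeros on the projective line, all simple. Hence for $k\in M(\mO)$ at least one of $p_0(k)$, $p_1(k)$ is a unit.

\begin{Lem}\label{lem:lattices}
Every integral lattice $L$ is contained in $\mO^2$. If $L\ne\mO^2$ is integral and $\varpi^{-1}L$ is not, then $L$ has exactly one integral parent.
\end{Lem}

\begin{proof}
Write $L=k\diag(\varpi^i,\varpi^j)\mO^2$ with $k\in M(\mO)$ and $i\ge j$. As $p_0(k)$ or $p_1(k)$ is a unit, \eqref{eq:scale} gives $2j\ge i$ or $j\ge0$. In both cases $j\ge0$, so $L\subset\mO^2$.

Under the second hypothesis we have $i>j$, and by \eqref{eq:scale} the parent obtained by lowering $i$ by one is integral. Conversely, every parent has the form $m_Lk'\bb^{-1}\mO^2$ with $k'\in M(\mO)$, and is determined by the line $k'e_1$ modulo $\varpi$. If it is integral, then $p_2(m_Lk')\equiv p_3(m_Lk')\equiv0$. So that line is a multiple zero of $p_{m_L}$ modulo $\varpi$. This cubic is non-zero, hence has at most one multiple zero.
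\end{proof}

By \eqref{eq:spherical} and Lemma~\ref{lem:norm}, $\zeta(5s)f^0_s(\mu um)$ equals $|\det m|^{5s}\sum_nq^{5ns}$, where the sum is over the integers $n$ with $\|p_m\|\le q^{-n}$ and $|\kappa(u)|\le q^{-n}$. Integration against $\Psi$ over $U^\mu\bs U$ kills the terms with $n<0$ and multiplies the others by $q^{-n}$. Now use the Iwasawa decomposition, with $\delta_P=|\det|^3$, and write $m\mO^2=\varpi^nL$ in the $n$th term. We find that $\zeta(5s)$ times the local integral is
\begin{equation}\label{eq:series}
\mathcal D(z)=\sum_{L\text{ integral}}(qz)^{\deg L}\sum_{n\ge0}(q^3z)^n\,l(m_L\cc^nv^0).
\end{equation}
By Lemma~\ref{lem:lattices} this is a power series in $z$. We have
\[
j(s)=\frac{\zeta(5s)}{(1-z/q)^2(1-z^2)},\qquad \Lfun(5s-2,\pi,\st)=\frac1{(1-z)Q(z)},
\]
where $Q$ is the polynomial of degree $6$ attached to the weights $\pm a,\pm b,\pm c$. So we must prove that
\begin{equation}\label{eq:goal}
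Q(z)\mathcal D(z)=(1+z)(1-z/q)^2\,l(v^0).
\end{equation}
The convergence assertion of Theorem~\ref{thm:unram} is the local case of Lemma~\ref{lem:conv}, because $l(mv^0)=0$ unless $m$ is integral.

\subsection{The Iwahori--Hecke algebra}\label{ss:hecke}
Let $B^-$ be the Borel subgroup opposite to $B$, and let $I\subset K$ be the preimage of $B^-(\mO/\varpi)$. For $\gamma\in\{\alpha,\beta\}$ let $I_\gamma=I\cup Iw_\gamma I$. Let $T_\gamma$ be the Hecke operator of $Iw_\gamma I$, and put $C_\gamma=1+T_\gamma$. Thus $C_\gamma v=\sum_{k\in I_\gamma/I}kv$ for $v\in\pi^I$, and $v$ is fixed by $I_\gamma$ if and only if $T_\gamma v=qv$. The group $I_\alpha$ contains $M(\mO)$. We choose representatives $k$ of $I_\alpha/I$ in $M(\mO)$; they correspond to the lines $ke_2$ modulo $\varpi$.

We use Bernstein's presentation. There are invertible operators $\theta_\lambda$ on $\pi^I$, for $\lambda\in X_*(T)$, which satisfy $\theta_{\lambda+\lambda'}=\theta_\lambda\theta_{\lambda'}$ and have the following properties.
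\begin{enumerate}
\item[(B1)] If $\lambda$ is dominant for $B$, then $\theta_\lambda v=\delta_B(\lambda(\varpi))^{-1/2}\int_Ik\lambda(\varpi)v\,dk$, where $I$ has volume $1$.
\item[(B2)] $T_\gamma\theta_\lambda=\theta_{w_\gamma\lambda}T_\gamma+(q-1)(\theta_\lambda-\theta_{w_\gamma\lambda})/(1-\theta_{-\gamma^\vee})$.
\item[(B3)] A Weyl-invariant sum $\sum n_\lambda\theta_\lambda$ acts on $v^0$ by the scalar $\sum n_\lambda\lambda(t_\pi)$.
\end{enumerate}
See \cite[Remark 1.7.2, (1.15.2) and \S4]{HKP}. To obtain our normalization, apply those results to $B^-$ and then apply the anti-involution induced by $g\mapsto g^{-1}$, which preserves the form of (B2).

By (B2), a $w_\gamma$-invariant combination of the $\theta_\lambda$ commutes with $T_\gamma$, so it preserves $\pi^{I_\gamma}$. For $v\in\pi^{I_\gamma}$, (B2) also gives
\begin{equation}\label{eq:C}
C_\gamma\theta_\lambda v=
\begin{cases}
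(\theta_\lambda+\theta_{w_\gamma\lambda})v,&\langle\gamma,\lambda\rangle=-1,\\
(q+1)\theta_\lambda v,&\langle\gamma,\lambda\rangle=0,\\
q(\theta_\lambda+\theta_{w_\gamma\lambda})v,&\langle\gamma,\lambda\rangle=1,\\
q(\theta_\lambda+\theta_{w_\gamma\lambda})v+(q-1)\theta_{\lambda-\gamma^\vee}v,&\langle\gamma,\lambda\rangle=2.
\end{cases}
\end{equation}

Put $X=\theta_a$ and $Y=\theta_b$, so that $XY=\theta_c$. The root $\alpha$ pairs with $a,b,c$ to give $-1,1,0$, and $\beta$ gives $2,-1,1$. Hence
\[
w_\alpha:\ X\leftrightarrow Y,\qquad\qquad w_\beta:\ X\leftrightarrow X^{-1},\quad Y\leftrightarrow XY .
\]

\begin{Lem}\label{lem:shift}
Let $m\in M$.
\begin{enumerate}
\item If $m\cc$ is integral and $v\in\pi^I$, then $l(mXYv)=q^3\,l(m\cc v)$.
\item If $m$ is integral and $v\in\pi^{I_\alpha}$, then
\[
l(mYv)=q^2\,l(m\bb v),\qquad l\bigl(m(X+Y)v\bigr)=q\sum_{k\in I_\alpha/I}l(mk\bb v).
\]
\end{enumerate}
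\end{Lem}

\begin{proof}
We use (B1) and the factorization $I=(U\cap I)\,x_\alpha(\varpi\mO)\,B^-(\mO)$. Let $\lambda=c$ and $v\in\pi^I$, or let $\lambda=b+c$ and $v\in\pi^{I_\alpha}$. In both cases $\lambda$ is dominant, and $\lambda(\varpi)v$ is fixed by $B^-(\mO)$ and by $x_\alpha(\varpi\mO)$. If $m\cc$ is integral, then $\Psi$ is trivial on $m(U\cap I)m^{-1}$. Therefore
\[
l(m\theta_\lambda v)=\delta_B(\lambda(\varpi))^{-1/2}\,l(m\lambda(\varpi)v),
\]
and the constant is $q^3$ in the first case and $q^5$ in the second. The first case is (1). If $m$ is integral, apply both cases to $m\cc^{-1}$ to get
\[
q^3\,l(mYv)=l(m\cc^{-1}XY\cdot Yv)=q^5\,l(m\bb v).
\]
The last formula follows, since $q(X+Y)v=C_\alpha Yv$ by \eqref{eq:C}.
\end{proof}

\subsection{The sum telescopes}
Define
\[
v_z=(1-zX^{-1})(1-zY^{-1})\bigl(1-z(XY)^{-1}\bigr)v^0 .
\]
The operator is $w_\alpha$-invariant, so $v_z$ is fixed by $I_\alpha$. By (B3),
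\begin{equation}\label{eq:factor}
Q(z)v^0=(1-zXY)\bigl(1-z(X+Y)+z^2XY\bigr)v_z .
\end{equation}
For a lattice $L$ put $\omega(L)=(qz)^{\deg L}\,l(m_Lv_z)$. The next lemma is the key step.

\begin{Lem}\label{lem:key}
If $L$ is integral and $L'$ is a child of $L$ that is not integral, then $\omega(L')=\omega(\varpi L)$.
\end{Lem}

\begin{proof}
Choose $m$ with $L=m\mO^2$ and $L'=m\bb\,\mO^2$. By \eqref{eq:scale}, $p_0(m)$ is a unit. Consider the vector
\begin{align*}
v&=XY(Y-zXY)v_z\\
&=(XY\cdot Y)\cdot(1-zX)(1-zX^{-1})\cdot(1-zY^{-1})\bigl(1-z(XY)^{-1}\bigr)v^0 .
\end{align*}
Each of the three groups of factors is $w_\beta$-invariant. So $v$ is fixed by $I_\beta$, which contains $x_\beta(\mO)$. Since $p_0(m\cc^{-1})\notin\mO$, \eqref{eq:l} gives $l(m\cc^{-1}v)=0$. By Lemma~\ref{lem:shift},
\[
0=l\bigl(m(Y-zXY)v_z\bigr)=q^2\,l(m\bb v_z)-q^3z\,l(m\cc v_z).
\]
Thus $l(m\bb v_z)=qz\,l(m\cc v_z)$, which is the claim.
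\end{proof}

\begin{Prop}\label{prop:telescope}
We have $Q(z)\mathcal D(z)=l(v_z)$.
\end{Prop}

\begin{proof}
By Lemma~\ref{lem:shift}(1), the inner sum in \eqref{eq:series} is $\sum_nl\bigl(m_L(zXY)^nv^0\bigr)$. Multiply by $Q(z)$ and substitute \eqref{eq:factor}. The factor $1-zXY$ cancels the geometric series, and Lemma~\ref{lem:shift} gives
\begin{align*}
Q(z)\mathcal D(z)&=\sum_{L\text{ integral}}(qz)^{\deg L}\,l\Bigl(m_L\bigl(1-z(X+Y)+z^2XY\bigr)v_z\Bigr)\\
&=\sum_{L\text{ integral}}\Bigl(\omega(L)-\sum_{L'\text{ child of }L}\omega(L')+q\,\omega(\varpi L)\Bigr).
\end{align*}
Let $\iota(L)$ be the number of integral children of $L$. By Lemma~\ref{lem:key}, the summand equals
\[
\omega(L)-\sum_{L'\text{ integral child of }L}\omega(L')+\bigl(\iota(L)-1\bigr)\,\omega(\varpi L).
\]
Only integral lattices now occur. We collect the terms $\omega(L)$ for a given integral $L$, noting that $L$ has $\iota(\varpi^{-1}L)$ integral parents. If $\varpi^{-1}L$ is integral, the coefficient is
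\[
1-\iota(\varpi^{-1}L)+\bigl(\iota(\varpi^{-1}L)-1\bigr)=0.
\]
Otherwise it is $1-\iota(\varpi^{-1}L)$. By Lemma~\ref{lem:lattices} this is $1$ for $L=\mO^2$ and $0$ for all other $L$. The sum is therefore $\omega(\mO^2)=l(v_z)$.
\end{proof}

\subsection{The remaining term}\label{ss:last}
Put $\Lambda(v)=q^{-3}l(\cc^{-1}v)$. Then $\Lambda(v^0)=0$ by \eqref{eq:l}. By Lemma~\ref{lem:shift}(1), $\Lambda(XYv)=l(v)$ for $v\in\pi^I$.

\begin{Lem}\label{lem:three}
For $v\in\pi^{I_\alpha}$ we have $\Lambda(C_\alpha C_\beta v)=3q\,\Lambda(v)$.
\end{Lem}

\begin{proof}
The cosets in $I_\beta/I$ are represented by $w_\beta$ and the $x_\beta(r)$ with $r\in\mO/\varpi$. Let $k\in M(\mO)$. The vector $w_\beta v$ is fixed by $x_\beta(\mO)$ and $x_{\alpha+\beta}(\mO)$, and one of $p_0(k)$, $p_1(k)$ is a unit. So $\Lambda(kw_\beta v)=0$ by \eqref{eq:l}. Hence
\[
\Lambda(kC_\beta v)=\sum_{r\in\mO/\varpi}\psi\bigl(p_0(k)r/\varpi\bigr)\,\Lambda(v).
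\]
This is $q\Lambda(v)$ if $ke_2$ is a zero of $p$ modulo $\varpi$, and $0$ otherwise. The first case occurs for three of the cosets $k\in I_\alpha/I$.
\end{proof}

\begin{Prop}\label{prop:value}
We have $l(v_z)=(1+z)(1-z/q)^2\,l(v^0)$.
\end{Prop}

\begin{proof}
Let $A_0,A_1,A_2,A_3$ be the values of $\Lambda$ on the vectors
\[
XYv^0,\qquad(X+Y)v^0,\qquad(X^{-1}+Y^{-1})v^0,\qquad(XY)^{-1}v^0 .
\]
Then $A_0=l(v^0)$. Expanding $XYv_z$ and using $\Lambda(v^0)=0$, we get
\[
l(v_z)=\Lambda(XYv_z)=A_0-zA_1+z^2A_2-z^3A_3 .
\]
By \eqref{eq:C},
\begin{align*}
C_\alpha C_\beta\,XYv^0&=C_\alpha\,q(XY+Y)v^0=\bigl(q(q+1)XY+q^2(X+Y)\bigr)v^0,\\
C_\alpha C_\beta(X+Y)v^0&=C_\alpha\bigl(qX+qX^{-1}+q-1+Y+XY\bigr)v^0\\
&=\bigl((q+1)XY+2q(X+Y)+q^2(X^{-1}+Y^{-1})+q^2-1\bigr)v^0 .
\end{align*}
Lemma~\ref{lem:three} now gives
\[
q(q+1)A_0+q^2A_1=3qA_0,\qquad (q+1)A_0+2qA_1+q^2A_2=3qA_1 .
\]
The four vectors add up to a multiple of $v^0$ by (B3), so also $A_0+A_1+A_2+A_3=0$. With $t=1/q$ the solution is
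\[
A_1=(2t-1)A_0,\qquad A_2=(t^2-2t)A_0,\qquad A_3=-t^2A_0 .
\]
Finally, $1+(1-2t)z+(t^2-2t)z^2+t^2z^3=(1+z)(1-tz)^2$.
\end{proof}

Propositions~\ref{prop:telescope} and~\ref{prop:value} give \eqref{eq:goal}. This proves Theorem~\ref{thm:unram}.

\section{Ramified Computation}\label{s:ram}

\begin{proof}[Proof of Theorem~\ref{thm:ram}]
Put $F_S=\prod_{\nu\in S}F_\nu$, and choose $\varphi_0$, spherical outside $S$, with $W_{\varphi_0}(1)\ne0$. Take a Schwartz function $\phi$ on $F_S$ whose transform $\hat\phi(t)=\int\phi(r)\psi(tr)\,dr$ is non-negative, non-zero, and supported in a small compact neighbourhood of $1$ in $F_S^\times$. The smooth vector
\[
\varphi'=\int_{F_S}\phi(r)\,\pi(x_{\alpha+\beta}(r))\varphi_0\,dr
\]
satisfies $W_{\varphi'}(c(t))=\hat\phi(t)W_{\varphi_0}(c(t))$. Hence
\begin{equation}\label{eq:mellin}
\int_{F_S^\times}W_{\varphi'}(c(t))\,|t|^{5s-5}\,d^\times t
\end{equation}
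is entire. If the neighbourhood is small enough, it is non-zero at $s_0$.

By the theorem of Dixmier and Malliavin \cite{DM}, every smooth vector in a Fr\'echet representation of a Lie group is a finite sum of vectors $\pi(\eta)v$, with $\eta$ smooth and compactly supported and $v$ smooth. So $\varphi'=\sum_i\pi(\eta_i)\varphi_i$, with $\eta_i\in C_c^\infty(G_S)$ and $\varphi_i$ spherical outside $S$.

For $\eta\in C_c^\infty(G_S)$ and $g\in G_S$ put
\[
f^\eta_s(\mu g)=\int_{F_S^\times}\int_{U^\mu_S}\eta\bigl(c(t)^{-1}ug\bigr)\,|t|^{5s-5}\,du\,d^\times t .
\]
This function satisfies \eqref{eq:equiv}. It therefore extends to a function on the open set $(P_H)_S\,\mu\,G_S$ that transforms on the left by $\delta_{P_H}^s$. Its support is compact modulo $(P_H)_S$, so its extension by zero is a section on $H_S$. We complete it by the spherical section outside $S$. For $\Real s\gg0$, the estimate of Lemma~\ref{lem:conv} justifies the computation
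\begin{align*}
J_S(s,\varphi,f^\eta)&=\int_{F_S^\times}|t|^{5s-5}\int_{G_S}W_\varphi(g)\,\eta\bigl(c(t)^{-1}g\bigr)\,dg\,d^\times t\\
&=\int_{F_S^\times}W_{\pi(\eta)\varphi}(c(t))\,|t|^{5s-5}\,d^\times t .
\end{align*}
Therefore $\sum_iJ_S(s,\varphi_i,f^{\eta_i})$ equals \eqref{eq:mellin}.
\end{proof}

\end{document}
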